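\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\NN}{\mathbf{N}}
\newcommand*{\sA}{\mathscr{A}}
\newcommand*{\bt}{\mathbf{t}}
\newcommand*{\se}{\subseteq}
\newcommand*{\inv}{^{-1}}
\DeclareMathOperator{\Sym}{Sym}

\title[Countable representability of Lie groups]{A short proof that Lie groups are countably representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod and Thom recently solved Ulam's problem by showing that any Lie group acts faithfully on a countable set. We give a short proof that treats all Lie groups at once. It rests on Zorn's lemma and on the implicit function and identity theorems for analytic functions.
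\end{abstract}

\maketitle

\section{Introduction}
Call a group \textbf{countably representable} if it has a faithful action on a countable set, that is, if it is isomorphic to a subgroup of $\Sym(\NN)$. No continuity is required. Schreier and Ulam found such an action for $\RR$, and Ulam asked whether one exists for each Lie group~\cite[II.7]{Ulam}. Monod and Thom~\cite{MT} have recently shown that it does. This note gives a simpler proof of their result.

\begin{ithm}[Monod--Thom]\label{thm:Ulam}
Any Lie group admits a faithful action on a countable set.
\end{ithm}

As in~\cite{MT}, Lie groups are assumed to be second countable and need not be connected. Proposition~2 of~\cite{Monod} says that if all connected Lie groups are countably representable, then so are all second countable locally compact groups. Hence one also obtains the following consequence, noted in~\cite{MT}.

\begin{icor}
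Second countable locally compact groups are countably representable.\qed
\end{icor}

\subsection{Strategy of the proof}
The proof in~\cite{MT} has three layers. Linear groups are covered by a theorem of Thomas~\cite[\S2]{Thomas}, found again in~\cite{Kallman} and~\cite{EC}, which uses a valuation on the complex field. Conversano and Monod~\cite{CM} reduce the general case to simple Lie groups with finite center. Monod and Thom then split the remaining central extension over a subgroup of countable index. To do so, they deform a subring of $\RR$ by gluing a sequence of embeddings of $\RR$ into a field of Puiseux series whose coefficients are algebraic functions.

We use none of these three results. In particular we need no valuations, linear representations, covering spaces or structure theory. The only property of a Lie group that enters is that it has a countable atlas in which the group law is analytic.

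\medskip
Our model is the familiar argument for a free group whose basis is a set $T$ of irrational numbers. Identify two generators when they lie in the same dyadic interval of length $2^{-n}$. The quotient is countable, and any non-trivial word survives in it once $n$ is large.

A Lie group $G$ also has a kind of basis $T\se\RR$. Every element of $G$ is the value of one of countably many analytic maps at a tuple from $T$, and every relation between such values is an identity between the maps. We can therefore try to identify nearby elements of $T$ as before. Since the maps are only defined locally, the identification at scale $2^{-n}$ makes sense only on a subgroup $G_n$. Writing $K_n$ for its kernel, we arrive at the following statement.

\begin{ithm}\label{thm:chain}
Any Lie group $G$ is the union of a chain of subgroups $G_0\se G_1\se\cdots$ with normal subgroups $K_n\lhd G_n$ such that:
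\begin{enumerate}[label=\normalfont(\roman*)]
\item $G_n/K_n$ is countable for all $n$;\label{it:count}
\item $G_n\cap K_{n+1}\se K_n$ for all $n$;\label{it:compat}
\item each $g\neq e$ lies in only finitely many $K_n$.\label{it:sep}
\end{enumerate}
\end{ithm}

The key point is~\ref{it:compat}, which comes from analytic continuation along a segment. Theorem~\ref{thm:Ulam} then follows in a few lines: the products $K_mK_{m+1}K_{m+2}\cdots$ are subgroups of countable index in $G$, and their intersection is trivial.

\medskip
From~\cite{MT} we take the idea of writing real numbers as analytic functions of a transcendence basis and moving the basis along segments between rational approximations. That relations persist under such a motion is attributed there to Parusi\'nski--Rond~\cite[Theorem~4]{PR}. The difference lies in how countable index is achieved. Monod and Thom extend each deformation to an embedding of the whole field $\RR$, and then intersect subrings of countable index. We leave each identification defined on $G_n$ alone, and multiply the kernels together. As nothing has to be extended, no algebraically closed field is needed, and we may work directly with the analytic group law. Their theorems on subrings of $\RR$ and on cohomology in higher degrees are bypassed, and we do not reprove them.

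\section{Proof of Theorem \ref{thm:chain}}
Throughout, ``analytic'' means real-analytic and $\NN$ contains $0$. A \textbf{box} in $\RR^q$ is a product of $q$ non-empty open intervals whose endpoints are rational or infinite. There are countably many boxes. We allow $q=0$, in which case the box is a point and a function on it is a constant. We shall use three textbook facts.
\begin{itemize}
\item A Lie group has an analytic atlas for which multiplication and inversion are analytic~\cite[\S1.6]{DK}.
\item \emph{Identity theorem.} Two analytic maps from a connected open subset of $\RR^q$ to an analytic manifold are equal if they agree on a non-empty open set.
\item \emph{Implicit function theorem}~\cite[Theorem~2.3.5]{KP}. Let $h$ be analytic near $(a,b)\in\RR^q\times\RR$, and let $b$ be a simple zero of $h(a,\cdot)$. Then, in some box $B\times J$ containing $(a,b)$, the zero set of $h$ is the graph of an analytic function $B\to J$.
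\end{itemize}

\subsection{A transcendence basis for analytic functions}
Let $\sA$ be a set of real-valued analytic functions, each defined on some box. We call $\sA$ \textbf{closed} if it contains all polynomials with rational coefficients and obeys the following rules.
\begin{enumerate}[label=(\alph*)]
\item The partial derivatives of a member of $\sA$ are in $\sA$.\label{r:der}
\item If $h,h_1,\dots,h_p\in\sA$ and the composite $h(h_1,\dots,h_p)$ is defined on a box $B$, then its restriction to $B$ is in $\sA$. (For $p=0$ this is a constant function on an arbitrary box.)\label{r:sub}
\item If $h\in\sA$ is defined on a box $B\times J$, and its zero set there is the graph of an analytic function $u\colon B\to J$, then $u\in\sA$.\label{r:imp}
\end{enumerate}
By~\ref{r:sub}, a closed set is stable under taking differences, restricting to smaller boxes, permuting variables, adding dummy variables, and giving a variable a rational value. Each rule produces countably many functions from finitely many. Applying the rules repeatedly, we see that every countable set of analytic functions on boxes lies in a countable closed set.

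\begin{lem}\label{lem:basis}
Let $\sA$ be closed. There is a set $T$ of irrational numbers with the following properties, where a \textbf{$T$-tuple} means a finite tuple of distinct elements of $T$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $h\in\sA$ vanishes at a $T$-tuple, then $h$ is identically zero.\label{b:free}
\item Every real number is $u(\bt)$ for some $u\in\sA$ and some $T$-tuple $\bt$.\label{b:span}
\end{enumerate}
\end{lem}

\begin{proof}
Property~\ref{b:free} holds for the empty set and passes to unions of chains. By Zorn's lemma there is a maximal set $T\se\RR$ satisfying it. This set contains no rational number $r$, because $\sA$ contains the polynomial $z-r$.

We prove~\ref{b:span} for a given $y\in\RR$. If $y\in T$, take for $u$ the identity. Otherwise $T\cup\{y\}$ violates~\ref{b:free}. So there are a $T$-tuple $\bt$ and a non-zero $h\in\sA$, defined on a box $B\times J$, with $h(\bt,y)=0$.

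Suppose that $h(\bt,\cdot)$ vanishes on all of $J$. Then for each rational $r\in J$ the function $h(\cdot,r)\in\sA$ vanishes at $\bt$, hence on $B$. By continuity $h=0$, a contradiction. Thus $y$ is a zero of $h(\bt,\cdot)$ of some finite order $k\geq1$. After differentiating $h$ exactly $k-1$ times in its last variable, we may assume that $k=1$. The implicit function theorem and rule~\ref{r:imp} now give $u\in\sA$ with $u(\bt)=y$.
\end{proof}

\subsection{Admissible maps}\label{sec:adm}
Let $G$ be a Lie group of dimension $d$. Choose a countable analytic atlas of charts $\kappa_i\colon U_i\to\RR^d$, one of which sends $e$ to $0$. Consider the components of the maps
\begin{equation}\label{eq:charts}
z\longmapsto\kappa_j\big(\kappa_i\inv(z)\big)
\qquad\text{and}\qquad
(z,w)\longmapsto\kappa_k\big(\kappa_i\inv(z)\inv\cdot\kappa_j\inv(w)\big),
\end{equation}
restricted to all boxes on which they are defined. Fix a countable closed set $\sA$ containing these functions, and a set $T$ as in Lemma~\ref{lem:basis}.

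\begin{defi}
An analytic map $f$ from a box $B$ to $G$ is \textbf{admissible} if for each $z\in B$ and each $i$ with $f(z)\in U_i$, the components of $\kappa_i\circ f$ belong to $\sA$ on some box containing $z$.
\end{defi}

In view of~\ref{r:sub} and the first map in~\eqref{eq:charts}, it is enough to check one chart at each point. In particular the constant map $e$ is admissible. Admissibility is preserved by restricting to a smaller box, permuting variables and adding dummy variables.

\begin{lem}\label{lem:adm}\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item There are only countably many admissible maps.\label{a:count}
\item The admissible maps on a given box form a group under pointwise multiplication.\label{a:group}
\item Two admissible maps on the same box are equal if they agree at a $T$-tuple.\label{a:free}
\item Every $g\in G$ is $f(\bt)$ for some admissible map $f$ and some $T$-tuple $\bt$.\label{a:span}
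\end{enumerate}
\end{lem}

\begin{proof}
\ref{a:count} By the identity theorem, an admissible map is determined by its domain, one chart, and the $d$ members of $\sA$ that express it in this chart on a smaller box.

\ref{a:group} If $f_1$ and $f_2$ are admissible, then so is $z\mapsto f_1(z)\inv f_2(z)$, by~\ref{r:sub} and the second map in~\eqref{eq:charts}.

\ref{a:free} Suppose that $f_1(\bt)=f_2(\bt)\in U_i$. On a small box containing $\bt$, the components of $\kappa_i\circ f_1-\kappa_i\circ f_2$ belong to $\sA$. They vanish at $\bt$, hence on that box by Lemma~\ref{lem:basis}\ref{b:free}. The identity theorem gives $f_1=f_2$.

\ref{a:span} Choose $i$ with $g\in U_i$. By Lemma~\ref{lem:basis}\ref{b:span} we have $\kappa_i(g)=(u_1(\bt),\dots,u_d(\bt))$ with $u_j\in\sA$, where dummy variables let us use a single $T$-tuple $\bt$. Take $f=\kappa_i\inv\circ(u_1,\dots,u_d)$ on a small box containing $\bt$.
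\end{proof}

\subsection{Moving the basis}
For $t\in T$ and $n\in\NN$, let $I_n(t)$ be the open dyadic interval of the form $(j2^{-n},(j+1)2^{-n})$, with $j$ an integer, that contains $t$. It exists because $t$ is irrational. For a $T$-tuple $\bt=(t_1,\dots,t_q)$, let $I_n(\bt)$ be the box $I_n(t_1)\times\dots\times I_n(t_q)$. Define
\begin{align*}
G_n&=\big\{f(\bt):\bt\text{ is a $T$-tuple and }f\colon I_n(\bt)\to G\text{ is admissible}\big\},\\
\Omega_n&=\big\{x\colon T\to\RR\ :\ x(t)\in I_n(t)\text{ for all }t\in T\big\}.
\end{align*}
The boxes $I_n(\bt)$ decrease to the point $\bt$. Thus $G_n\se G_{n+1}$ and $\Omega_{n+1}\se\Omega_n$, and the union of the $G_n$ is $G$ by Lemma~\ref{lem:adm}\ref{a:span}.

We think of $x\in\Omega_n$ as a small displacement of the basis. For $g=f(\bt)$ as in the definition of $G_n$, set
\begin{equation*}
g[x]=f\big(x(t_1),\dots,x(t_q)\big).
\end{equation*}
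By adding dummy variables, any two expressions $f_1(\bt_1)$ and $f_2(\bt_2)$ of this kind can be rewritten with a common tuple. Hence Lemma~\ref{lem:adm}\ref{a:free} shows that $g[x]$ depends only on $g$ and $x$. Likewise, Lemma~\ref{lem:adm}\ref{a:group} shows that $G_n$ is a subgroup and that $g\mapsto g[x]$ is a homomorphism $G_n\to G$. If $g\in G_n$ and $x\in\Omega_{n+1}$, then $g[x]$ is the same whether computed in $G_n$ or in $G_{n+1}$, since we merely restrict $f$.

Finally, we single out the displacements that send each dyadic interval to one point, and take their common kernel:
\begin{align*}
D_n&=\big\{x\in\Omega_n: x(s)=x(t)\text{ whenever }I_n(s)=I_n(t)\big\},\\
K_n&=\big\{g\in G_n: g[x]=e\text{ for all }x\in D_n\big\}.
\end{align*}
This is a normal subgroup of $G_n$. It remains to check the three assertions of the theorem.

\begin{proof}[End of the proof of Theorem~\ref{thm:chain}]
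\ref{it:count} Suppose that $g=f(\bt)$ and $g'=f(\bt')$ are given by the same admissible map $f$, with domain $I_n(\bt)=I_n(\bt')$. Every $x\in D_n$ satisfies $x(t_j)=x(t'_j)$ for all $j$, so that $g[x]=g'[x]$. Thus $gK_n=g'K_n$. As there are only countably many $f$, there are only countably many cosets.

\smallskip
\ref{it:compat} Let $g\in G_n\cap K_{n+1}$ and $x\in D_n$. Let $y(t)$ be the midpoint of $I_{n+1}(t)$, and consider the segment
\begin{equation*}
x_\lambda=(1-\lambda)y+\lambda x\in\Omega_n\qquad(0\leq\lambda\leq1).
\end{equation*}
If $I_{n+1}(s)=I_{n+1}(t)$, then both $y(s)=y(t)$ and $x(s)=x(t)$, so $x_\lambda(s)=x_\lambda(t)$. If moreover $\lambda\leq1/4$, then $|x_\lambda(t)-y(t)|<2^{-n-2}$ for all $t\in T$, which means that $x_\lambda(t)\in I_{n+1}(t)$. For $\lambda\leq 1/4$ we therefore have $x_\lambda\in D_{n+1}$, and hence $g[x_\lambda]=e$.

Since $g\in G_n$, the map $\lambda\mapsto g[x_\lambda]$ is the composite of an affine path in a box $I_n(\bt)$ with an analytic map on that box. So it extends analytically to an open interval containing $[0,1]$. By the identity theorem it is constant, and $g[x]=g[x_1]=e$. This proves that $g\in K_n$.

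\smallskip
\ref{it:sep} Write $g=f(\bt)$ as in Lemma~\ref{lem:adm}\ref{a:span}. For all large $n$, the domain of $f$ contains $I_n(\bt)$ and the intervals $I_n(t_1),\dots,I_n(t_q)$ are distinct. For such $n$, select one point in each dyadic interval of length $2^{-n}$, taking $t_j$ in $I_n(t_j)$. Let $x(t)$ be the point selected in $I_n(t)$. Then $x\in D_n$ and $g[x]=f(\bt)=g\neq e$, so $g\notin K_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:Ulam}}
Let $G_n$ and $K_n$ be as in Theorem~\ref{thm:chain}. For $m\leq n$, the set $K_mK_{m+1}\cdots K_n$ is a subgroup of $G_n$, by induction on $n$ and because $K_n$ is normal in $G_n$. Hence the increasing union
\begin{equation*}
\Gamma_m=\bigcup_{n\geq m}K_mK_{m+1}\cdots K_n
\end{equation*}
is a subgroup of $G$. By~\ref{it:count}, each $G_n$ with $n\geq m$ is covered by countably many left cosets of $K_n\se\Gamma_m$. These $G_n$ exhaust $G$, so $\Gamma_m$ has countable index in $G$.

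We claim that
\begin{equation}\label{eq:trace}
\Gamma_m\cap G_m=K_m.
\end{equation}
Indeed, write an element $g$ of the left-hand side as $g=k_m\cdots k_n$ with $k_i\in K_i$ and $n\geq m$ minimal. If $n>m$, then $g,k_m,\dots,k_{n-1}$ all lie in $G_{n-1}$, and so does $k_n$. By~\ref{it:compat} we get $k_n\in K_{n-1}$. The last two factors can then be merged, contrary to minimality. Thus $n=m$, which proves the claim.

By~\ref{it:sep}, any $g\neq e$ lies in $G_m\setminus K_m$ for some $m$, and then $g\notin\Gamma_m$ by~\eqref{eq:trace}. Consequently $G$ acts faithfully on the countable set $\bigsqcup_{m\in\NN}G/\Gamma_m$.\qed

\begin{rem}
Given a countable subgroup $Z<G$, we can arrange that $\Gamma_0\cap Z$ is trivial. In Section~\ref{sec:adm}, include in $\sA$ the coordinates of all elements of $Z$ as constants. Every $z\in Z$ then lies in $G_0$ and satisfies $z[x]=z$ for all $x\in\Omega_0$. Since $D_0$ is non-empty, $K_0\cap Z$ is trivial, and so is $\Gamma_0\cap Z$ by~\eqref{eq:trace}. It follows that every covering homomorphism $G\to G/Z$ of Lie groups splits over a subgroup of countable index. When $G$ is connected semisimple and $Z$ is its center, this is Theorem~3.1 of~\cite{MT}.
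\end{rem}

\section*{Acknowledgments}
The debt to~\cite{MT} is described in the introduction; the authors of that paper credit their deformation to discussions with OpenAI's GPT~6 Astra. Closing a family of functions under derivatives, substitution and implicit functions in order to obtain a notion of independence is a known device, for which see Wilkie~\cite{Wilkie} in the holomorphic setting. No novelty is claimed for Lemma~\ref{lem:basis}. Sorting points into countably many classes, according to an analytic function of a transcendence basis and a rational box, is a technique from the study of countable partitions of Euclidean space; see Schmerl~\cite{Schmerl}. The contribution of this note is the construction of the pairs $K_n\lhd G_n$ and their assembly into the subgroups $\Gamma_m$.

\end{document}
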